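# Factorization of percolation density correlation functions for two interior points and a wired boundary interval

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider critical site percolation on the triangular lattice in a Jordan domain with one wired boundary interval $L$ and two interior points $z_1,z_2$. Let $P_j$ be the probability that $z_j$ is connected to $L$, $P_{12L}$ the probability that both are, and $P_{12}$ the probability that they are connected to each other. We prove explicit formulas for the scaling limits of $P_{12L}/P_1P_2$ and $P_{12}/P_1P_2$, and hence of the factorization ratio $C=P_{12L}/\sqrt{P_1P_2P_{12}}$. The geometry has three conformal invariants, but these limits depend on only two. We also prove that $C\ge1$ everywhere. When $z_2$ approaches the boundary we recover the $y$-independence and the strip formula of Simmons, Ziff and Kleban. When $L$ is the whole boundary we obtain their periodic ratio, including a closed form for the constant $C_1=1.02201\ldots$

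## I. Introduction

Connection probabilities at the percolation threshold vanish in the continuum limit, but suitable ratios of them are universal. Simmons, Ziff and Kleban [1], extending work on point anchors [2], studied such a ratio for a point $z=x+iy$ and the two wired sides of a rectangle. They found that it does not depend on $y$. In a semi-infinite strip of unit width they obtained

$$
C(x)=C_0\,\frac{{}_2F_1(-\frac12,-\frac13;\frac76;e^{-2\pi x})}{\sqrt{{}_2F_1(-\frac12,-\frac23;\frac56;e^{-2\pi x})}},\qquad C_0=\frac{2^{7/2}\pi^{5/2}}{3^{3/4}\Gamma(1/3)^{9/2}} .\tag{1}
$$

On a cylinder they measured a different limiting constant, $C_1\approx1.022$, but had no formula.

The rectangle was later solved by conformal field theory for all critical random-cluster models [3]. Beliaev and Izyurov [4] proved the formula for an interval, a boundary point and an interior point, and Conijn [5] transferred their results to lattice probabilities. Cai [6] extended the point factorization to all $\kappa\in(4,8)$, and further anchored densities are computed in [7]. All of these formulas involve a single interior point.

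For two interior points, Camia [8] proved that the connectivity has a conformally covariant limit. Conformal-block formulas for it were recently obtained by the bootstrap [9] and by a formal spectral resolution [10], for a boundary that is entirely free or entirely wired. The three-point constant of the full plane was predicted by Delfino and Viti [11] and proved in [12]. To our knowledge, no formula was known for two interior points and a boundary interval.

Here we solve that problem. Take critical site percolation on the triangular lattice of mesh $\delta$ in a Jordan domain $\Omega$. A nondegenerate arc $L$, which may be all of $\partial\Omega$, is wired, and the rest of the boundary is free. With $z_j$ standing for the nearest lattice site, put

$$
P_j=\mathbb P(z_j\leftrightarrow L),\qquad P_{12L}=\mathbb P(z_1\leftrightarrow L,\ z_2\leftrightarrow L),\qquad P_{12}=\mathbb P(z_1\leftrightarrow z_2),
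$$

where paths may pass through $L$. Replacing the right side of the rectangle in [1] by the point $z_2$ gives the ratio

$$
C=\frac{P_{12L}}{\sqrt{P_1P_2P_{12}}}.
$$

There are three conformal invariants: the hyperbolic distance $\ell>0$ between the points (curvature $-1$), and the harmonic measures $\omega_1,\omega_2$ of $L$ seen from them. Define

$$
k=e^{-2\ell},\qquad \Lambda=e^{-\ell}\cot\frac{\pi\omega_1}{2}\cot\frac{\pi\omega_2}{2}.
$$

**Theorem 1.** *As $\delta\to0$,*

$$
\frac{P_{12L}}{P_1P_2}\to R(\Lambda,k),\qquad \frac{P_{12}}{P_1P_2}\to S(\Lambda,k),\qquad C\to C(\Lambda,k)=\frac{R}{\sqrt S},
$$

*where $R$ and $S$ are given by (2) and (4) below.*

**Theorem 2.** *$C(\Lambda,k)\ge1$ for all $\Lambda\ge0$ and $0<k<1$.*

The number $\ell_j=\log\cot(\pi\omega_j/2)$ is the signed hyperbolic distance from $z_j$ to the geodesic joining the ends of $L$. Theorem 1 therefore says that, at fixed $\ell$, the ratios depend only on the sum $D=\ell_1+\ell_2$. This is the general law behind the $y$-independence in the strip. Formula (1) is the edge $k=0$ of $C(\Lambda,k)$, and the periodic system is the edge $\Lambda=0$.

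We use the SLE martingale method of Lawler, Schramm and Werner [13], recently advocated for exact formulas by Miller and Werner [14]. The search for a reduction was suggested by the appendix of [1] and by the elliptic form of the null-state equation in [15]. The integrals are of Dotsenko–Fateev type [16], and we verify them with Euler transformations of the kind known for Heun's equation [17].

Section II gives the formulas and Section III derives their analytic properties. Sections IV and V treat the strip and the periodic system. Section VI proves Theorem 2, and Section VII concludes. The appendix completes the proof of Theorem 1.

## II. Exact results for $R$ and $S$

Throughout,

$$
p=e^{\ell},\qquad c=\cosh\ell,\qquad s=\sinh\ell,\qquad \lambda=e^{D}=p\Lambda .
$$

The letter $K$ denotes a constant that may change from line to line.

The first function is

$$
R=-\frac{(1+\Lambda)^{1/2}}{6(1-k)^{13/48}}\ \mathrm{f.p.}\!\int_k^1\frac{f_0(k)+f_1(k)\,v}{(\Lambda+v)^{1/3}\,v^{1/2}\,(1-v)^{7/6}\,(v-k)^{1/6}}\,dv ,\tag{2}
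$$

$$
f_0=-\tfrac38k\;{}_2F_1(\tfrac58,\tfrac78;2;k),\qquad f_1={}_2F_1(-\tfrac18,\tfrac58;1;k).\tag{3}
$$

The finite part is defined by analytic continuation in the exponent of $1-v$.

The second function is

$$
S=-\frac{\Gamma(3/2)\Gamma(11/6)}{6\cdot2^{5/3}\,\Gamma(7/3)}\;s^{1/24}\int_{1/p}^{p}\frac{(\lambda+u)^{1/3}\,I(u)}{u^{7/6}\,[(p-u)(u-1/p)]^{5/6}}\,du ,\tag{4}
$$

$$
I(u)=\frac1{2\pi i}\oint\frac{(w-u)^{5/3}\,h(w)}{[(w-p)(w-1/p)]^{11/6}}\,dw .\tag{5}
$$

The contour circles $[1/p,p]$ counterclockwise in the right half-plane, and all powers are positive for $w>p$. The integrand is single-valued there because $\frac53-\frac{11}3$ is an integer. Finally,

$$
h(w)=\sum_{\eta=\pm1}\Big[\gamma_\eta\big(w^{-3/2}+\eta w^{3/2}\big)+\alpha_\eta\big(w^{-1/2}+\eta w^{1/2}\big)\Big],\tag{6}
$$

$$
\gamma_\eta=\frac{(c+\eta)^{5/24}}{(c-\eta)^{11/12}}\;{}_2F_1\Big(\tfrac34,\tfrac94;3;\frac{2}{1-\eta c}\Big),\qquad \alpha_\eta=-\tfrac83(c^2-1)\,\partial_c\gamma_\eta-\tfrac{17}9c\,\gamma_\eta .\tag{7}
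$$

## III. Theoretical results

### A. Reduction to two variables

Map $\Omega$ to the upper half-plane, with $L$ the negative half-line. The percolation interface from $0$ to $\infty$ is SLE$_6$, with Loewner maps $g_t$ and driving function $\sqrt6B_t$. Write

$$
Z_j=g_t(z_j)-\sqrt6B_t=\rho_je^{i\varphi_j}.
$$

Then $\varphi_j=\pi\omega_j$, $\sinh\ell_j=\cot\varphi_j$ and $\cosh\ell_j=1/\sin\varphi_j$, all evaluated in the unexplored domain. Let $r_j$ be the conformal radius of that domain seen from $z_j$, and set

$$
M_j=r_j^{-5/48}\sin^{1/3}(\varphi_j/2).
$$

From $dZ_j=2\,dt/Z_j-\sqrt6\,dB$ we obtain

$$
d\varphi_j=\frac{\sin2\varphi_j}{\rho_j^2}dt+\frac{\sqrt6\sin\varphi_j}{\rho_j}dB,\qquad d\log r_j=-\frac{4\sin^2\varphi_j}{\rho_j^2}dt .
$$

Itô's formula then gives

$$
\frac{dM_j}{M_j}=\frac{1+\cos\varphi_j}{\sqrt6\,\rho_j}dB,\qquad d\ell_j=\frac{\cos\varphi_j}{\rho_j^2}dt-\frac{\sqrt6}{\rho_j}dB .
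$$

Put $\chi=\sin\varphi_1\sin\varphi_2/(\rho_1\rho_2)$ and $H=c+\cosh D$. The formula $c=1+|Z_1-Z_2|^2/(2\,\mathrm{Im}Z_1\,\mathrm{Im}Z_2)$ yields $d\ell=4s\chi\,dt$ and the first of the identities

$$
\Big(\frac1{\rho_1}+\frac1{\rho_2}\Big)^2=2H\chi,\qquad \frac{\cos\varphi_1+\cos\varphi_2}{\rho_1\rho_2}=\chi\sinh D,\qquad \frac{(1+\cos\varphi_1)(1+\cos\varphi_2)}{\rho_1\rho_2}=\chi\lambda .
$$

The other two follow from the expressions for $\sinh\ell_j$ and $\cosh\ell_j$.

For a smooth function $\Phi(D,\ell)$, the drift of $M_1M_2\Phi$ is therefore $\chi M_1M_2\,\mathcal A\Phi$, where

$$
\mathcal A=4s\,\partial_\ell+6H\,\partial_D^2-(2H+\sinh D)\,\partial_D+\lambda/6 .\tag{8}
$$

The third invariant appears only in the positive factor $\chi$. Thus $M_1M_2\Phi$ is a local martingale whenever $\mathcal A\Phi=0$. With $\Phi=\lambda^{1/6}s^{1/24}J$, this equation becomes

$$
\tfrac23s\,\partial_\ell J+H\,\partial_D^2J-\tfrac16\sinh D\,\partial_DJ=0 .\tag{9}
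$$

### B. Solution of the reduced equation

We show that $\mathcal AR=\mathcal AS=0$. Let $\vartheta=\lambda\partial_\lambda$, and consider the operators

$$
\mathcal L=\tfrac23s\,\partial_\ell+c\,\vartheta^2+\beta\vartheta+\nu+\frac\sigma2\Big[\lambda(\vartheta+a)(\vartheta+a')+\lambda^{-1}(\vartheta-b)(\vartheta-b')\Big].
$$

Here $\sigma=\pm1$, and $\beta,\nu$ depend only on $\ell$. Equation (9) has $\sigma=1$, $\beta=\nu=0$ and $\{a,a'\}=\{b,b'\}=\{0,-\frac16\}$. Each of the following maps $T$ satisfies $\mathcal LT=T\mathcal L'$, with $\mathcal L'$ in the same family.

**(i) Multiplication by $\lambda^r$.** This replaces $\vartheta$ by $\vartheta+r$.

**(ii) Multiplication by $(\lambda+\sigma q)^e$, with $q=p$ or $1/p$.** The conjugated operator has at most a simple pole at $\lambda=-\sigma q$. Its residue vanishes if

$$
2\beta=q\,(a+a'+e-\tfrac13)-q^{-1}(b+b'+e-\tfrac13).
$$

Expanding at $\lambda=0$ and $\infty$ then shows that $a$ and $a'$ increase by $e$, that $\beta$ increases by $e/q$, and that $\nu$ increases by $eq/3+e(1-3b-3b')/(6q)$.

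**(iii) The Euler transformation** $f\mapsto\oint K_\pm f(u)\,du/u$, with kernel $K_\pm=\lambda^bu^a(\lambda\pm u)^{-a-b}$. The contour is closed and carries a single-valued branch of the integrand. We have

$$
\lambda\partial_\lambda K_\pm=-u\partial_uK_\pm,\qquad \lambda(\vartheta+a)K_\pm=\mp u(\vartheta-b)K_\pm .
$$

Integration by parts therefore replaces $(\sigma,a,b)$ by $(\mp\sigma,1-b,1-a)$ and changes nothing else.

For integrals over $[1/p,p]$ we use a Pochhammer contour around the two endpoints. This gives a nonzero constant times the ordinary or finite-part integral, and produces no boundary terms.

*The function $R$.* Apply the following maps in turn.

| map | $\sigma$ | $a,a'$ | $b,b'$ | $\beta$ | $\nu$ |
|---|---|---|---|---|---|
| $(\lambda+p)^{1/2}\lambda^{-1/3}$ | $+$ | $\frac16,0$ | $\frac16,\frac13$ | $\frac1{6p}-\frac p3$ | $\frac{2p}9+\frac1{72p}$ |
| $K_+$, $a=b=\frac16$ | $-$ | $\frac56,0$ | $\frac56,\frac13$ | $\frac1{6p}-\frac p3$ | $\frac{2p}9+\frac1{72p}$ |
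| $(u-p)^{-7/6}$ | $-$ | $-\frac13,-\frac76$ | $\frac56,\frac13$ | $-\frac p3-\frac1p$ | $-\frac p6+\frac1{2p}$ |
| $(u-1/p)^{-1/6}u^{1/3}$ | $-$ | $-\frac16,-1$ | $\frac12,0$ | $-\frac p6-\frac2{3p}$ | $-\frac{5p}{24}+\frac1{6p}$ |

The last operator preserves polynomials of degree at most one. It annihilates $h_0+h_1u$ if

$$
\tfrac23s\,\partial_\ell h_0+\Big(\frac1{6p}-\frac{5p}{24}\Big)h_0=\frac{h_1}4,\qquad \tfrac23s\,\partial_\ell h_1+\frac p8h_1=\frac{h_0}{12}.
$$

Set $(h_0,h_1)=(1-k)^{-5/16}\,(p^{5/8}f_0,\ p^{-3/8}f_1)$. The system becomes

$$
(1-k)f_0'=-\tfrac38(f_0+f_1),\qquad 8k(1-k)f_1'=-(f_0+kf_1).\tag{10}
$$

Eliminating either unknown gives a hypergeometric equation, and (3) is the solution analytic at $0$ with $f_1(0)=1$. Composing the maps, multiplying by $\lambda^{1/6}s^{1/24}$ and putting $u=pv$ gives a constant multiple of (2).

*The function $S$.* Here $a=b$, $a'=b'$ and $\beta=0$ at every stage. By (i) and (ii), multiplication by $[(\lambda+\sigma p)(\lambda+\sigma/p)/\lambda]^e$ with $e=\frac13-a-a'$ preserves this form. It adds $e$ to $a$ and $a'$, and adds $2ec/3$ to $\nu$.

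| map | $\sigma$ | $a,a'$ | $\nu$ |
|---|---|---|---|
| $K_+$, $a=-\frac16$ | $-$ | $\frac76,0$ | $0$ |
| $e=-\frac56$ | $-$ | $\frac13,-\frac56$ | $-\frac59c$ |
| $K_-$, $a=-\frac56$ | $-$ | $\frac13,\frac{11}6$ | $-\frac59c$ |
| $e=-\frac{11}6$ | $-$ | $-\frac32,0$ | $-\frac{16}9c$ |

The last operator preserves the span of $w^{\pm1/2}$ and $w^{\pm3/2}$. It annihilates (6) if, with $\Theta=\frac23(c^2-1)\partial_c$,

$$
(\Theta+\tfrac{17}{36}c)\,\gamma_\eta=-\tfrac14\alpha_\eta,\qquad (\Theta-\tfrac{55}{36}c-\tfrac\eta2)\,\alpha_\eta=\tfrac94\gamma_\eta .
$$

Eliminating $\alpha_\eta$ gives a Riemann equation. Its exponents are $(\frac5{24},\frac5{24})$ at $c=-\eta$, $(-\frac16,\frac43)$ at $c=\eta$, and $(\frac{17}{24},-\frac{31}{24})$ at infinity. Formula (7) is the solution decaying like $c^{-17/24}$. Composing the maps as before gives (4).

### C. Widely separated points

**Lemma 1.** *As $k\to0$, uniformly in $\Lambda\ge0$,*

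$$
R(\Lambda,k)=R(\Lambda,0)+o(1)(1+\Lambda)^{1/6},\qquad S(\Lambda,k)=S(\Lambda,0)+o(1)(1+\Lambda)^{1/3},
$$

*where*

$$
\begin{aligned}
R(\Lambda,0)&=\frac{\Gamma(4/3)\Gamma(5/6)}{\Gamma(7/6)}(1+\Lambda)^{1/6}\,{}_2F_1\Big(-\tfrac16,\tfrac13;\tfrac76;\frac1{1+\Lambda}\Big),\\
S(\Lambda,0)&=\frac{\Gamma(2/3)\Gamma(7/6)}{\Gamma(5/6)}(1+\Lambda)^{1/3}\,{}_2F_1\Big(-\tfrac13,\tfrac16;\tfrac56;\frac1{1+\Lambda}\Big).
\end{aligned}\tag{11}
$$

*Proof.* Divide (2) by $(1+\Lambda)^{1/6}$ and split the integral at $v=\frac12$. On the lower part, use $(1+\Lambda)/(\Lambda+v)\le1/v$ and $|f_0+f_1v|\le Kv$. The interval $(k,2k)$ contributes $O(k)$, and dominated convergence applies to the rest. On the upper part, the factor multiplying $(1-v)^{-7/6}$ converges in $C^1$. Both statements are uniform in $\Lambda$, and the limit is Euler's integral for $R(\Lambda,0)$.

For $S$, formula (7) gives $\gamma_\eta=c^{-17/24}g(\eta/c)$, where $g$ is analytic at $0$, with $g(0)=1$ and $g'(0)=0$. It also gives $\alpha_\eta=c^{7/24}\hat g(\eta/c)$, where $\hat g$ is analytic and vanishes to second order at $0$. Hence $h(w)/(2c^{-17/24}w^{-3/2})$ is a cubic polynomial in $w/p$, with bounded coefficients and constant term tending to $1$.

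In (5), take the contour along the line $\mathrm{Re}\,w=1/(2p)$ and close it on the circle $|w|=2p$. Divide the integral by $2c^{-17/24}p^{1/2}u^{5/3}$. The circular part is then $O(p^{-4/3})$. On the line put $w=z/p$. Since $|u-w|\le u(1+|z|)$, the integrand is bounded by $K(1+|z|)^{-5/3}$.

The normalized $I(u)$ is thus bounded, and for fixed $v=u/p$ it tends to

$$
-\frac1{2\pi i}\int_{1/2-i\infty}^{1/2+i\infty}z^{-3/2}(1-z)^{-11/6}dz=-\frac{\Gamma(7/3)}{\Gamma(3/2)\Gamma(11/6)}.
$$

Now write (4) as

$$
S=\int_k^1(\Lambda+v)^{1/3}m_k(v)\,dv .\tag{12}
$$

We have shown that $|m_k|\le Kv^{1/2}[(1-v)(v-k)]^{-5/6}$, and that $m_k\to\frac16v^{-1/3}(1-v)^{-5/6}$ pointwise. Treating $(k,2k)$ separately again, the convergence holds in $L^1$. Euler's integral gives (11). ∎

Both functions in (11) are $1+O(\Lambda\log\Lambda)$ near $\Lambda=0$. The limiting form of (12) gives $S(\Lambda,0)\ge\max(1,\Lambda^{1/3})$. Consequently, as $k\to0$ and uniformly in $\Lambda$,

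$$
|\Phi-1|\le o(1)+K\Lambda^{1/3}\quad(\Phi=R,\ R^2,\ S),\qquad S\ge\tfrac12 .\tag{13}
$$

### D. Very short and very long intervals

Put

$$
X=\sin\frac{\varphi_1}2\sin\frac{\varphi_2}2,\qquad Y=\cos\frac{\varphi_1}2\cos\frac{\varphi_2}2,\qquad G=(r_1r_2)^{-5/48}.
$$

Then $\Lambda=Y/(pX)$ and $M_1M_2=GX^{1/3}$. Since $|\ell_1-\ell_2|\le\ell$,

$$
X+Y=\frac{\cosh(D/2)}{\sqrt{\cosh\ell_1\cosh\ell_2}}\ge\frac1{\cosh(\ell/2)}\ge e^{-\ell/2}.\tag{14}
$$

Formulas (2) and (12) give

$$
F_R:=M_1M_2R=G\,X^{1/6}\,U(X,Y,\ell),\qquad F_S:=M_1M_2S=G\int_k^1(Y/p+vX)^{1/3}m_k\,dv ,\tag{15}
$$

where $U$ and the last integral are smooth for $X,Y\ge0$, $X+Y>0$. These expressions remain meaningful when $L$ is empty ($X=0$, $Y=1$) or is the whole boundary ($X=1$, $Y=0$).

The appendix shows that the differential equation, (13) and (15) identify $F_R$ and $F_S$ with the connection probabilities.

## IV. Semi-infinite strip and free boundary conditions

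Let $L$ be the end of the strip $x>0$, $0<y<1$, and let $z_1=x+iy$. The map $\cosh\pi z$ takes $L$ to $(-1,1)$ and gives $e^{\ell_1}=\sinh\pi x/\sin\pi y$. As $z_2$ recedes along the center line, $k\to0$ and $e^{\ell_2-\ell}\to\sinh\pi x\,\sin\pi y$. Hence

$$
\Lambda\to\sinh^2\pi x ,
$$

and $y$ cancels. Apply to (11) the quadratic transformation

$$
{}_2F_1(a,b;a-b+1;t)=(1+t)^{-a}\,{}_2F_1\Big(\frac a2,\frac{a+1}2;a-b+1;\frac{4t}{(1+t)^2}\Big)
$$

with $t=e^{-2\pi x}$, $b=-\frac12$, and $a=-\frac13$ or $-\frac23$. After simplifying the gamma functions, $R/\sqrt S$ becomes exactly (1).

The case of an unwired $L$ also follows. Let $p_{12}$ and $p_{12L}$ be the probabilities that one cluster contains $z_1,z_2$, or contains both and touches $L$, when the whole boundary is free. The appendix covers empty $L$, so (15) gives

$$
\frac{p_{12}}{P_1P_2}\to S_{\rm free}=(pX)^{-1/3}\int_k^1m_k\,dv .
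$$

As in [1], a cluster that avoids $L$ is unaffected by the wiring. Thus $p_{12}-p_{12L}=P_{12}-P_{12L}$, and

$$
\frac{p_{12L}}{\sqrt{P_1P_2\,p_{12}}}\to\frac{S_{\rm free}-S+R}{\sqrt{S_{\rm free}}}.
$$

Here the third invariant enters through $X$.

## V. Periodic system

The map $e^{-2\pi z}$ takes a half-infinite cylinder of unit circumference to the disk. The wired end becomes $L=\partial\Omega$, and the distant end becomes $z_2=0$. The periodic ratio of [1] in this geometry is therefore

$$
C_{\rm per}(x)=C(0,\tanh^2\pi x).
$$

Its value far from the end is the limit $\ell\to0$, which we compute for any fixed $\Lambda$.

By (10) and the connection formula at $k=1$,

$$
f_0+f_1\sim\frac{\sqrt{\pi(1-k)}}{\Gamma(5/8)\Gamma(7/8)}.
$$

Formula (2) reduces to a beta integral, giving

$$
R\sim\frac{\sqrt\pi\,\Gamma(5/6)^2}{\Gamma(2/3)\Gamma(5/8)\Gamma(7/8)}\,(1+\Lambda)^{1/6}(2\ell)^{-5/48}.
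$$

On a fixed contour, the kernel in (5) is $(w-1)^{-2}+O(\ell)$, and $h=O(\ell^{-1/3})$. Thus $I(u)=h'(1)+O(\ell^{2/3})$. In $h'(1)=-(3\gamma_{-1}+\alpha_{-1})$ the leading logarithms cancel, leaving

$$
h'(1)\sim-\frac{32}3\,\frac{2^{-9/8}\,\ell^{5/12}}{\Gamma(3/4)\Gamma(9/4)} .
$$

Also $\int_{1/p}^p[(p-u)(u-1/p)]^{-5/6}du\sim B(\frac12,\frac16)\,\ell^{-2/3}$. The reflection formula then gives

$$
S\sim2^{17/24}\,3^{-1/2}\,(1+\Lambda)^{1/3}\,\ell^{-5/24}.
$$

The dependence on $\Lambda$ cancels in $R/\sqrt S$, and

$$
C_1=\frac{3^{1/4}\sqrt\pi\;\Gamma(5/6)^2}{2^{11/24}\,\Gamma(2/3)\Gamma(5/8)\Gamma(7/8)}=1.02201\ldots
$$

This agrees with the measurement in [1] and with the numerical value of the Delfino–Viti constant [11,12]. It is a useful check, since $R$ and $S$ were normalized at the opposite limit $\ell=\infty$.

## VI. Lower bound on the factorization ratio

We now prove Theorem 2. Theorem 1 and Harris' inequality give $R\ge1$. Define

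$$
Q=(\lambda+p)(\lambda+1/p)=2\lambda H,\qquad \xi=6\sqrt Q\;\partial_\lambda\log R .
$$

Since $\mathcal AR=0$, formula (8) gives

$$
\mathcal A(R^2)=\tfrac16\lambda\,(\xi^2-1)R^2 .\tag{16}
$$

We claim that $0\le\xi\le1$.

The function $f_1$ is positive and decreasing on $[0,1]$, and $f_0\le0$. By (10), $0\le f_0+f_1v\le v$ for $v\in[k,1]$. Writing $\hat R=R/(1+\Lambda)^{1/6}$, we find

$$
\partial_\Lambda\hat R=\frac{(1+\Lambda)^{-2/3}}{18(1-k)^{13/48}}\int_k^1\frac{(f_0+f_1v)\,dv}{(\Lambda+v)^{4/3}\,v^{1/2}\,[(1-v)(v-k)]^{1/6}}\ \ge0 .
$$

Hence $\xi\ge0$ and $\hat R\ge R(0,k)\ge1$. Using $(\Lambda+k)^{1/2}(\Lambda+v)^{-4/3}\le v^{-5/6}$, we also obtain

$$
\limsup_{k\to0}\ \sup_\Lambda\ \xi\le1+\tfrac13B(\tfrac12,\tfrac56)<2 .\tag{17}
$$

Differentiating $\mathcal AR/R=0$ in $D$ gives

$$
4s\,\xi_\ell+6H\xi_{DD}+\big(4H-\sinh D+\sqrt Q\,\xi\big)\xi_D=\tfrac12\big[3(\lambda+c)\xi-\sqrt Q\,(2+\xi^2)\big].
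$$

By (2), $\xi$ is smooth on $0\le\lambda\le\infty$ and equals $1$ at $\lambda=\infty$. Its maximum $m(\ell)$ over $\lambda$ is locally Lipschitz.

Suppose that $1<m<2$. At a maximum with $\lambda>0$, the terms with $D$-derivatives have a nonpositive sum. At a maximum with $\lambda=0$, they reduce to $\frac{11}2\partial_\lambda\xi\le0$. Since $\sqrt Q\le\lambda+c$ and $s\le c$, it follows that

$$
m'(\ell)\ge\tfrac18(m-1)(2-m)
$$

at almost every such $\ell$. If $m$ ever exceeded $1$, we would therefore have $\liminf_{\ell\to\infty}m\ge2$, contradicting (17). This proves the claim.

By (16), $M_1M_2R^2=GU^2$ is a local supermartingale. Run it along the exploration of part 3 of the appendix. By (15) it changes by $O(\zeta^2)$ at each restart. At the final time it differs from $F_S$ by $o(1)F^*$, by (13) and (A3). Letting $\zeta\to0$ and then $\ell_0\to\infty$ gives $M_1M_2R^2\ge F_S$. Thus $R^2\ge S$. ∎

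## VII. Conclusions

We have determined the connection probabilities of two interior points and a boundary interval in the scaling limit. With the interval wired, their ratios depend on $\ell$ and $\ell_1+\ell_2$ only. The strip formula, the periodic ratio and the constants $C_0$ and $C_1$ are boundary values of the single function $C(\Lambda,k)$, which is never smaller than $1$.

These limiting values suggest that $C\le C_0$ everywhere, but we have not proved this. Our results also do not cover two interior points together with two separately wired intervals.

## Appendix: Full derivation of the connection probabilities

### 1. Known results

We use the following facts about critical site percolation on the triangular lattice.

(a) Probabilities of connections between disks and boundary arcs converge to conformally invariant limits. The interface between the ends of $L$ converges to SLE$_6$. Given an initial part of it, the remaining domain $\Omega_t$ contains an independent percolation, wired along an arc $L_t$ consisting of the open side of the interface and what remains of $L$ [18,19].

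(b) Explore toward $z$, with time given by the decrease in the logarithm of the conformal radius. Then $\theta=2\pi\omega$ is a diffusion with generator $3\partial_\theta^2+\cot(\theta/2)\partial_\theta$. For the cluster of $L$, it is reflected at $2\pi$ and killed at $0$ [13,20].

(c) The Harris, BK and RSW inequalities hold [21]. By Cardy's formula [18], an open path crosses a half-annulus with radii $r<r'$ with limiting probability at most $K(r/r')^{1/3}$.

(d) Fix $r$, and let $\delta\ll\varepsilon<r$. Condition one configuration on an open path from $z$ to $\partial B(z,r)$, and another on an open path from $B(z,\varepsilon)$ to $\partial B(z,r)$. They can be coupled so that, except with probability $K(\varepsilon/r)^a$, they share an open circuit around $B(z,\varepsilon)$ in $B(z,r)$ and agree outside it. Here $a>0$, and the bound is uniform in $\delta$ [22]; see also [5,8].

Until part 5 we work in the scaling limit. We write $P_j^\varepsilon$, $P_{12L}^\varepsilon$, $P_{12}^\varepsilon$ and $p_{12}^\varepsilon$ for the probabilities with $z_j$ replaced by $B(z_j,\varepsilon)$.

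### 2. One point

The one-point density is known [2,4,5]. We need it in the following uniform form. There is $c_0\in(0,\infty)$ such that

$$
P_j^\varepsilon=c_0\,\varepsilon^{5/48}\big[M_j+o(1)\,r_j^{-5/48}\big]\qquad(\varepsilon/r_j\to0),\tag{A1}
$$

uniformly over simply connected domains and arcs.

The operator in (b) is of Jacobi type, with discrete spectrum and bounded heat kernel. Its ground state is $\sin^{1/3}(\theta/4)$, with eigenvalue $-5/48$. Its semigroup $T_t$ therefore satisfies $e^{5t/48}T_tf\to\mu(f)\sin^{1/3}(\theta/4)$ for a finite measure $\mu$, uniformly in $\theta$ and in $0\le f\le1$.

Let $f_\rho(\theta)$ be the probability that $B(0,\rho)$ is connected to an arc of angle $\theta$ in the unit disk. Stop the exploration when the conformal radius is $\varepsilon/\rho$. By Koebe's theorem, the image of $B(z_j,\varepsilon)$ lies between the disks of radii $\rho_\pm=\rho(1\pm K\rho)$. So $(r_j/\varepsilon)^{5/48}P_j^\varepsilon$ lies, up to $o(1)$, between the two numbers

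$$
\rho^{-5/48}\mu(f_{\rho_\pm})\sin^{1/3}(\theta/4).
$$

This holds for every small $\rho$. It forces $\rho^{-5/48}\mu(f_\rho)$ to have a positive finite limit as $\rho\to0$, and (A1) follows.

### 3. Exploration with restarts

Fix a large $\ell_0$ and a small $\zeta>0$. Follow the interface, keeping the component that contains $z_1$. Whenever its boundary is entirely wired, make an arc of harmonic measure $\zeta$ (seen from $z_1$) free. Whenever it is entirely free, wire such an arc. In both cases continue with the new interface. We allow $L$ to be empty initially.

Stop at the time $\tau$ when $\ell=\ell_0$. This happens before $z_2$ is separated from $z_1$, because $\ell$ increases continuously to infinity at separation. Up to $\tau$, Koebe's theorem gives $r_j\ge|z_1-z_2|/K$. Thus the duration is bounded, and for small $\varepsilon$ both disks remain unexplored. Constants in this part may depend on $\ell_0$ and on the initial configuration, but not on $\zeta$.

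*Number of restarts.* The diffusion in (b) has scale density $\sin^{-2/3}(\theta/2)$. After a restart it reaches $\pi$ before the next restart with probability at least $\zeta^{1/3}/K$. It then avoids both endpoints for the remaining time with probability at least $1/K$. The expected number of restarts is therefore $O(\zeta^{-1/3})$.

*Effect on the probabilities.* Between restarts, $P_{12}^\varepsilon$ and $P_{12L}^\varepsilon$ evaluated in $(\Omega_t,L_t)$ are martingales by (a).

Freeing the small arc can change either event only if some cluster joins a disk to that arc without touching the rest of the boundary. Both an open and a closed arm then leave the arc. Wiring the small arc can change the event defining $P_{12}^\varepsilon$ only if two disjoint open arms leave it.

Map $\Omega_t$ to the unit disk, with $z_1$ at the center. These arms have length at least $1/K$, so by (c) either change has probability $O(\zeta^{2/3})$.

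*Effect on the formulas.* Between restarts, $F_R$ and $F_S$ are bounded martingales by Section III. A restart changes $X$ and $Y$ by $O(\zeta^2)$, by Harnack's inequality. By (15), it changes $F_S$ by $O(\zeta^2)$. The same holds for $F_R$ when an arc is freed. When $L_t$ becomes empty, both $F_R$ and $P_{12L}^\varepsilon$ are zero, and we keep them equal to zero afterwards.

For either pair $(P^\varepsilon,F)=(P_{12L}^\varepsilon,F_R)$ or $(P_{12}^\varepsilon,F_S)$, optional stopping now gives

$$
P^\varepsilon(0)=\mathbb E\,P^\varepsilon(\tau)+O(\zeta^{1/3}),\qquad F(0)=\mathbb E\,F(\tau)+O(\zeta^{5/3}).\tag{A2}
$$

By reflection symmetry, the second relation also holds for

$$
F^*=F_S(L)+F_S(\partial\Omega\setminus L).
$$

### 4. Comparison at the final time

From now on $K$ is independent of $\ell_0$. At $\ell=\ell_0$ large, (13) and (14) give

$$
F^*\ge\tfrac12G\,(X^{1/3}+Y^{1/3})\ge\tfrac12\max\big(M_1M_2,\ Ge^{-\ell/6}\big).
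$$

Also $M_1M_2\Lambda^{1/3}=G(Y/p)^{1/3}\le Ge^{-\ell/3}$. Hence, for $\Phi=R$, $R^2$ or $S$,

$$
|M_1M_2\Phi-M_1M_2|\le o(1)\,F^*\qquad(\ell_0\to\infty),\tag{A3}
$$

uniformly in the domain and the arc.

A connection between the two disks either avoids $L$ or contains two disjoint connections to $L$. The Harris and BK inequalities therefore give

$$
P_1^\varepsilon P_2^\varepsilon\le P_{12L}^\varepsilon\le P_{12}^\varepsilon\le P_1^\varepsilon P_2^\varepsilon+p_{12}^\varepsilon .
$$

To bound the last term, map the two points to $i$ and $ie^\ell$ in the half-plane. A connection requires an arm in $B(i,\frac12)$, an arm in $B(ie^\ell,\frac12e^\ell)$, and a crossing of the half-annulus $2<|z|<\frac12e^\ell$. These three events are independent. By (A1) and (c), for small $\varepsilon$,

$$
p_{12}^\varepsilon\le K\varepsilon^{5/24}Ge^{-\ell/3}\le K\varepsilon^{5/24}e^{-\ell/6}F^* .
$$

Combine this with (A1) and (A3). There is a deterministic $\Delta(\ell_0)\to0$ such that, for all sufficiently small $\varepsilon$ depending on $\ell_0$ but not on $\zeta$,

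$$
\big|c_0^{-2}\varepsilon^{-5/24}P^\varepsilon(\tau)-F(\tau)\big|\le\Delta(\ell_0)\,F^*(\tau).
$$

Take expectations, use (A2), and let $\zeta\to0$. This gives

$$
\big|c_0^{-2}\varepsilon^{-5/24}P^\varepsilon(0)-F(0)\big|\le\Delta(\ell_0)\,F^*(0).
$$

Letting $\varepsilon\to0$ and then $\ell_0\to\infty$, we conclude that

$$
\varepsilon^{-5/24}P_{12L}^\varepsilon\to c_0^2\,M_1M_2R,\qquad \varepsilon^{-5/24}P_{12}^\varepsilon\to c_0^2\,M_1M_2S .\tag{A4}
$$

### 5. Lattice probabilities

Fix $r$ so that the closed disks $\overline{B(z_j,r)}$ are disjoint and lie in $\Omega$. Each connection event implies an arm to $\partial B(z_j,r)$ for every point $z_j$ that it involves.

Condition on these arms and apply (d) in both disks. When the couplings succeed, the point event and the disk event reduce to the same connection event for the common circuits. Their conditional probabilities therefore differ by $O(\varepsilon^a)$. They are also bounded below, by RSW and Harris' inequality.

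The arm probabilities cancel in $P_{12L}/P_1P_2$, $P_{12}/P_1P_2$ and $p_{12}/P_1P_2$. Each lattice ratio thus equals its disk version up to a factor $1+O(\varepsilon^a)$, uniformly for small $\delta$. Let $\delta\to0$ and then $\varepsilon\to0$. Theorem 1 follows from (a), (A1) and (A4). ∎

## References

1. J. J. H. Simmons, R. M. Ziff and P. Kleban, J. Stat. Mech. P02067 (2009), arXiv:0811.3080.
2. P. Kleban, J. J. H. Simmons and R. M. Ziff, Phys. Rev. Lett. **97**, 115702 (2006).
3. J. J. H. Simmons and P. Kleban, arXiv:1103.2458; J. J. H. Simmons, P. Kleban, S. M. Flores and R. M. Ziff, arXiv:1103.5691.
4. D. Beliaev and K. Izyurov, *A proof of factorization formula for critical percolation*, arXiv:1011.5822.
5. R. Conijn, *Factorization formulas for 2D critical percolation, revisited*, arXiv:1502.04387.
6. G. Cai, *Boundary four-point connectivities of conformal loop ensembles*, arXiv:2603.28161.
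7. F. Camia, V. F. Foit and R. Nivesvivat, *Anchored random clusters and SLE excursions*, arXiv:2605.04395.
8. F. Camia, *Conformal covariance of connection probabilities and fields in 2D critical percolation*, arXiv:2203.08167.
9. M. Downing, J. L. Jacobsen, R. Nivesvivat and H. Saleur, *Two-point functions in boundary loop models*, arXiv:2602.12000.
10. S. Jin, X. Sun and B. Wu, *Disk 2-point functions for conformal loop ensemble: a derivation from the SLE loop CFT*, arXiv:2611.27767.
11. G. Delfino and J. Viti, *On three-point connectivity in two-dimensional percolation*, arXiv:1009.1314.
12. M. Ang, G. Cai, X. Sun and B. Wu, *Integrability of conformal loop ensemble: imaginary DOZZ formula and beyond*, arXiv:2107.01788.
13. G. F. Lawler, O. Schramm and W. Werner, Electron. J. Probab. **7**, no. 2 (2002).
14. J. Miller and W. Werner, *On the direct SLE-martingale approach to the integrability of conformal loop ensembles*, arXiv:2610.31648.
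15. V. A. Fateev, A. V. Litvinov, A. Neveu and E. Onofri, J. Phys. A **42**, 304011 (2009).
16. Vl. S. Dotsenko and V. A. Fateev, Nucl. Phys. B **240**, 312 (1984).
17. E. Langmann and K. Takemura, J. Math. Phys. **53**, 082105 (2012).
18. J. L. Cardy, J. Phys. A **25**, L201 (1992); S. Smirnov, C. R. Acad. Sci. Paris Sér. I **333**, 239 (2001).
19. F. Camia and C. M. Newman, Commun. Math. Phys. **268**, 1 (2006); Probab. Theory Relat. Fields **139**, 473 (2007).
20. O. Schramm, S. Sheffield and D. B. Wilson, Commun. Math. Phys. **288**, 43 (2009).
21. G. Grimmett, *Percolation*, 2nd ed. (Springer, 1999).
22. C. Garban, G. Pete and O. Schramm, J. Amer. Math. Soc. **26**, 939 (2013).
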